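\documentclass[10pt]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\rr}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Large isoperimetric regions and Cheeger's inequality]
{Large isoperimetric regions in $M\times\rr^k$\\ via Cheeger's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed connected Riemannian manifold with Cheeger constant $h$. We give a short direct proof that the isoperimetric regions of large volume in $M\times\rr^k$ are the products of $M$ with Euclidean balls. It applies as soon as the radius of the ball exceeds $4k/h$.
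\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected Riemannian manifold without boundary, of dimension $m\ge1$, and let $k\ge 1$. This note concerns the \emph{isoperimetric regions} of $N=M\times\rr^k$, the sets with least perimeter among those of their volume. We write $D(x,r)$ for the ball in $\rr^k$ of center $x$ and radius $r$, and call $T(x,r)=M\times D(x,r)$ a \emph{tube}. Let $\omega_k$ be the volume of $D(0,1)$, and $h>0$ the Cheeger constant of $M$, recalled in \eqref{eq:h}. We shall prove

\begin{theorem}
\label{th:main}
Let $r>4k/h$. If a measurable set $E\subset M\times\rr^k$ has the same volume as $T(0,r)$ and no greater perimeter, then $E=T(x,r)$ for some $x\in\rr^k$, up to a null set.

In particular, the isoperimetric regions in $M\times\rr^k$ of any volume $v>\omega_k(4k/h)^k\,|M|$ are exactly the tubes of volume $v$.
\end{theorem}

That large isoperimetric regions are tubes was shown by Duzaar and Steffen \cite{DS} when $k=1$, and by Pedrosa and Ritor\'e \cite{PR} when $M$ is a circle. The general case is due to Ritor\'e and Vernadakis \cite{RV} and to Gonzalo \cite{Go}. In \cite{RV}, minimizers are symmetrized and rescaled, they are shown to converge to a tube first in $L^1$ and then, by density estimates, in Hausdorff distance, and the local minimality theorems of White and Grosse-Brauckmann are applied. The proof in \cite{Go} goes through symmetry and regularity of minimizers and a priori estimates for hypersurfaces of constant mean curvature. More recently, Vernadakis \cite{Ve} has treated products of two compact manifolds, and Seo \cite{Se} has obtained the analogue of Theorem~\ref{th:main} for the fractional perimeter, with an explicit threshold depending on the first eigenvalue of $M$.

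Our argument compares an arbitrary set with the tube directly. It needs no existence or regularity theory for minimizers in $N$, no symmetrization and no stability analysis. Let $f(p)$ be the volume of the slice of $E$ over $p\in M$, and $J$ the isoperimetric profile of $\rr^k$. Since $J$ is concave, a set may save perimeter within the slices by having $f$ non-constant. Set $y=f/\mu-1$, where $\mu$ is a median of $f$. By Lemma~\ref{lem:elem}, the saving is at most of the order of $J(\mu)\int_M(\sqrt{1+y^2}-1)$. By Cheeger's inequality, the variation of $f$ costs at least $h\mu$ times the same integral, see Proposition~\ref{prp:main}. For large volumes $h\mu$ is much larger than $J(\mu)$, and so $f$ must be constant.

Several of these ideas have appeared before. Estimating the perimeter in a product by $\int\sqrt{|\nabla f|^2+J(f)^2}$ is standard since the work of Bobkov \cite{Bo} and Barthe \cite{Ba}. The use of Cheeger's inequality at a median to control the integral of $\sqrt{1+y^2}-1$ comes from Bobkov and Houdr\'e \cite{BH}, who estimated in this way the Cheeger constant of a product measure. A loss due to concavity is absorbed by a gain due to the variation of $f$ in \cite{Se}, by heat kernel methods, and in the work of Yu \cite{Yu} on products of probability measures, for $f$ close to a constant in $L^1$. The point here is that centering at the median makes the comparison pointwise and valid for all values of $f$, so that $E$ need not be shown first to be close to a tube.

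\bigskip

In each of the spaces $M$, $\rr^k$ and $N$, we write $|E|$ for the volume of a measurable set and $P(E)$ for its perimeter, the total variation of $\chi_E$; see Maggi \cite{Ma}. Integrals are taken with respect to the Riemannian measure. Total variation is lower semicontinuous under $L^1$-convergence. Moreover, if $E\subset N$ has finite volume and perimeter, there are functions $\phi_j\in C_c^\infty(N)$ with
\begin{equation}
\label{eq:approx}
\phi_j\to\chi_E\ \text{ in }L^1(N),\qquad \int_N|\nabla\phi_j|\to P(E),
\end{equation}
see \cite[\S~1]{MPPP}. Put
\[
\alpha=1-1/k,\qquad J(t)=k\,\omega_k^{1/k}\,t^\alpha\quad\text{for }t>0,\qquad J(0)=0.
\]
If $V=\omega_kr^k$, then
\begin{equation}
\label{eq:tube}
|T(x,r)|=V\,|M|,\qquad P(T(x,r))=J(V)\,|M|,\qquad J(V)=kV/r.
\end{equation}

The proof rests on two classical inequalities. The first is the Euclidean isoperimetric inequality, which is elementary when $k=1$.

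\begin{lemma}[{\cite[Thm.~14.1]{Ma}}]
\label{lem:euclid}
If $F\subset\rr^k$ has finite volume, then $P(F)\ge J(|F|)$. If $|F|>0$ and equality holds, then $F$ is a ball up to a null set.
\end{lemma}

The second involves the \emph{Cheeger constant} \cite{Ch}
\begin{equation}
\label{eq:h}
h=\inf\big\{P(S)/|S| : S\subset M,\ 0<|S|\le|M|/2\big\}.
\end{equation}
It is positive, by the $L^1$ Poincar\'e inequality on the compact connected manifold $M$. A \emph{median} of $w\in L^1(M)$ is a number $\mu$ such that both $\{w>\mu\}$ and $\{w<\mu\}$ have volume at most $|M|/2$. Medians always exist.

\begin{lemma}[Cheeger's inequality]
\label{lem:cheeger}
If $w_j\in C^1(M)$ converge to $w$ in $L^1(M)$, and $\mu$ is a median of $w$, then
\[
h\int_M|w-\mu|\le\liminf_{j\to\infty}\int_M|\nabla w_j|.
\]
\end{lemma}

Indeed, by lower semicontinuity and the coarea formula, the right side is at least $\int_0^\infty\big(P(\{w>\mu+t\})+P(\{w\le\mu-t\})\big)\,dt$, and these sets have volume at most $|M|/2$.

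\section{A lower bound for the perimeter in $M\times\rr^k$}

In this Section we estimate the perimeter of a set from the volumes of its slices. Fix $E\subset N$ with finite volume and perimeter and, for $p\in M$, let
\[
E_p=\{x\in\rr^k:(p,x)\in E\},\qquad f(p)=|E_p|.
\]
Take $\phi_j$ as in \eqref{eq:approx}. By Fubini's Theorem we may assume, after passing to a subsequence, that $\phi_j(p,\cdot)\to\chi_{E_p}$ in $L^1(\rr^k)$ for a.e.\ $p$. Split the gradient into its components $\nabla_M$ and $\nabla_x$ along the two factors, and define on $M$ the functions
\[
f_j=\int_{\rr^k}\phi_j\,dx,\qquad
A_j=\int_{\rr^k}|\nabla_M\phi_j|\,dx,\qquad
B_j=\int_{\rr^k}|\nabla_x\phi_j|\,dx.
\]
The $f_j$ are smooth, and $f_j\to f$ both in $L^1(M)$ and almost everywhere. We have
\begin{gather}
|\nabla f_j|\le A_j,\label{eq:A}\\
\liminf_{j\to\infty}B_j(p)\ge P(E_p)\ge J(f(p))\quad\text{for a.e.\ }p,\label{eq:B}\\
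\limsup_{j\to\infty}\int_M\sqrt{A_j^2+B_j^2}\le P(E).\label{eq:AB}
\end{gather}
Here \eqref{eq:A} is obtained by differentiating under the integral, and \eqref{eq:B} from lower semicontinuity and Lemma~\ref{lem:euclid}. The triangle inequality for $\rr^2$-valued integrals gives $\sqrt{A_j^2+B_j^2}\le\int_{\rr^k}|\nabla\phi_j|\,dx$, and hence \eqref{eq:AB}.

\begin{lemma}
\label{lem:elem}
Let $\mu>0$, $y\ge-1$ and $W=\sqrt{1+y^2}$. Then
\[
\frac{J(\mu(1+y))}{W}\ge J(\mu)\,\big(1+\alpha y-3(W-1)\big).
\]
\end{lemma}

\begin{proof}
By convexity, $(1+y)^{-1/k}\ge 1-y/k$ for $y>-1$. Multiplying by $1+y$ we get
\[
\frac{J(\mu(1+y))}{J(\mu)}\ge 1+\alpha y-\frac{y^2}{k},
\]
which also holds at $y=-1$, where both sides vanish. As $y^2=(W-1)(W+1)$, it follows that
\[
W(1+\alpha y)-\frac{J(\mu(1+y))}{J(\mu)}
\le (W-1)\Big(1+\alpha y+\frac{W+1}{k}\Big).
\]
Since $1\le W$ and $y\le W$, the last factor is at most $(1+\alpha+2/k)\,W\le 3W$. Dividing by $W$ gives the result.
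\end{proof}

\begin{proposition}
\label{prp:main}
Assume that $f$ has a median $\mu>0$. Let $V=|E|/|M|$, $y=f/\mu-1$ and $W=\sqrt{1+y^2}$. Then
\begin{equation}
\label{eq:main}
P(E)\ge J(V)\,|M|+\big(h\mu-3J(\mu)\big)\int_M(W-1).
\end{equation}
\end{proposition}

\begin{proof}
Set $y_j=f_j/\mu-1$ and $W_j=(1+y_j^2)^{1/2}$. The function
\[
G(t)=\sgn(t)\,\big(\sqrt{1+t^2}-1\big)
\]
is of class $C^1$, with $G'(t)=|t|/\sqrt{1+t^2}\le1$. By the Cauchy--Schwarz inequality and \eqref{eq:A},
\begin{equation}
\label{eq:CS}
\sqrt{A_j^2+B_j^2}\ge\frac{|y_j|\,A_j+B_j}{W_j}\ge\mu\,|\nabla(G\circ y_j)|+\frac{B_j}{W_j}.
\end{equation}
As $G$ is Lipschitz, $G\circ y_j\to G\circ y$ in $L^1(M)$. The limit has the sign of $f-\mu$, so that $0$ is one of its medians, and its absolute value is $W-1$. Integrate \eqref{eq:CS} over $M$ and let $j\to\infty$. Using \eqref{eq:AB} on the left, Lemma~\ref{lem:cheeger} for the first term on the right, and Fatou's Lemma with \eqref{eq:B} for the second, we obtain
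\[
P(E)\ge h\mu\int_M(W-1)+\int_M\frac{J(f)}{W}.
\]
Lemma~\ref{lem:elem} then yields
\[
P(E)\ge J(\mu)\int_M(1+\alpha y)+\big(h\mu-3J(\mu)\big)\int_M(W-1).
\]
Finally, $y$ has mean value $V/\mu-1$, and the concavity of $J$ gives
\[
J(\mu)\int_M(1+\alpha y)=\big(J(\mu)+J'(\mu)(V-\mu)\big)\,|M|\ge J(V)\,|M|.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

Let $r>4k/h$ and $V=\omega_kr^k$. By \eqref{eq:tube}, the hypotheses on $E$ read
\begin{equation}
\label{eq:hyp}
|E|=V\,|M|,\qquad P(E)\le J(V)\,|M|=\frac{kV}{r}\,|M|.
\end{equation}
We keep the notation of the previous Section, and take a median $\mu$ of $f$.

Let us first see that all slices have the same volume. From Lemma~\ref{lem:cheeger}, \eqref{eq:A}, \eqref{eq:AB} and \eqref{eq:hyp} we get
\[
h\,(V-\mu)\,|M|\le h\int_M|f-\mu|\le P(E)<\frac{hV}{4}\,|M|.
\]
Hence $\mu>3V/4$, and
\[
\frac{J(\mu)}{\mu}=\frac kr\Big(\frac V\mu\Big)^{1/k}<\frac h4\cdot\frac43=\frac h3.
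\]
The coefficient $h\mu-3J(\mu)$ in \eqref{eq:main} is therefore positive. Comparing \eqref{eq:main} with \eqref{eq:hyp} we find $W=1$ a.e. So $f$ is a.e.\ constant, and equal to its mean value $V$.

Now \eqref{eq:B}, Fatou's Lemma, \eqref{eq:AB} and \eqref{eq:hyp} give
\[
J(V)\,|M|\le\int_MP(E_p)\,dp\le\liminf_{j\to\infty}\int_MB_j\le P(E)\le J(V)\,|M|,
\]
and equality must hold throughout. By Lemma~\ref{lem:euclid}, almost every slice $E_p$ is a ball of radius $r$, up to a null set. Moreover, $\liminf_j\int_MB_j=P(E)$, while the triangle inequality and \eqref{eq:AB} imply
\[
\limsup_{j\to\infty}\bigg(\Big(\int_MA_j\Big)^2+\Big(\int_MB_j\Big)^2\bigg)\le P(E)^2.
\]
Thus $\int_MA_j\to0$.

It remains to check that the balls coincide. For $w\in C^1(M)$, inserting a median of $w$ and applying Lemma~\ref{lem:cheeger} to the constant sequence shows that
\[
\int_M\int_M|w(p)-w(q)|\,dp\,dq\le\frac{2|M|}{h}\int_M|\nabla w|.
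\]
We take $w=\phi_j(\cdot,x)$, integrate over $x\in\rr^k$ and let $j\to\infty$ to obtain
\[
\int_M\int_M|E_p\,\triangle\,E_q|\,dp\,dq\le\frac{2|M|}{h}\lim_{j\to\infty}\int_MA_j=0.
\]
So almost all slices agree, up to null sets, with a single ball $D(x,r)$. By Fubini's Theorem, $E=T(x,r)$ up to a null set. \qed

\begin{remark}
The threshold has the right dependence on $M$. Given $S\subset M$ with $0<|S|\le|M|/2$, put $s=(|M|/|S|)^{1/k}\,r\ge2^{1/k}r$. The set $S\times D(0,s)$ has the same volume $v$ as $T(0,r)$, and its perimeter is $v\,(P(S)/|S|+k/s)$, whereas that of the tube is $vk/r$. Since $k\,(1-2^{-1/k})\ge1/2$, no tube of radius $r<1/(2h)$ is isoperimetric. If $M$ were disconnected, choosing for $S$ its smallest component would show that no tube is isoperimetric. Connectedness, which is tacit in \cite{RV}, is thus necessary.
\end{remark}

\end{document}
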